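\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Inverse random source problems in unknown media]{Inverse random source problems for acoustic and elastic waves in unknown media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies inverse random source problems in which the medium is also unknown. The source is a microlocally isotropic Gaussian random function of unknown order and strength, and the unknown part of the medium lies in the region where the source is active. We prove that the field radiated by one realization, measured in an arbitrarily small open set, almost surely determines the sound speed, the order, the strength, and the realization itself. No geometric condition is imposed on the smooth sound speed: trapped rays and conjugate points are allowed. It suffices that the strength, multiplied by a power of the speed, be a Morse function. In two dimensions, or for a nontrapping speed, it suffices that this function be nowhere locally constant. The same argument recovers any closed Riemannian manifold from a source with positive Morse strength, and a variant recovers both Lam\'e parameters of an elastic medium. The analysis combines Egorov's theorem, a rigidity property of homogeneous canonical transformations, and the continuation of local isometries along gradient flows.
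\end{abstract}

\maketitle

\section{Introduction}

An inverse source problem asks for the origin of a wave that has been recorded at a distance. Such problems underlie photoacoustic tomography, seismology and acoustic monitoring. Most of the theory takes the medium as given. In these applications, however, the wave speed is seldom known in the region that emits the wave, and the emission often cannot be controlled or repeated. One would therefore like to find both the source and the medium from a single record.

For deterministic sources this is a long-standing problem, and its linearization is unstable \cite{SU}. Uniqueness has been proved under structural or monotonicity conditions on the unknowns \cite{LU, KU, KL}, under a prescribed relation between the source and the speed \cite{Mo}, and for sources of product form when the metric admits a strictly convex function \cite{CJLTZ}. Ilmavirta, Saksala, Tarikere and Uhlmann \cite{ISTU} recently recovered an arbitrary smooth speed in a region filled with point sources. Their data consist of a separate record for each source point.

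For random sources, the usual aim is to find statistical parameters, which can be done from averages over many experiments \cite{BCL}. Lassas, P\"aiv\"arinta and Saksman \cite{LPS} discovered, in the setting of random potentials, that one realization is enough when the covariance is a pseudo-differential operator with principal symbol $\phi(x)|\xi|^{-m}$; see also \cite{CHL}. Li, Helin and Li \cite{LHL} proved that one realization of such a source determines the strength $\phi$ for acoustic and elastic waves in a homogeneous medium, and they proposed inhomogeneous media as an open problem. Later work treats far-field data and other wave equations \cite{LLW}, as well as perturbations which leave the rays straight \cite{LL, LLM}. Qiu, Xu and Zhao \cite{QXZ} allow a variable speed. They assume that it is known and nontrapping, and they use ensemble averages.

Noise has also been used to image the medium. Long-time correlations of waves driven by white noise in time and space determine the scattering relation \cite{HLO} or the isometry class \cite{HLOS} of a nontrapping metric. Covariances on two surfaces determine a potential \cite{MH}. These results rely on an unlimited supply of independent samples, which a single emission does not provide.

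In this paper, we show that one realization of the source in \cite{LHL} determines the medium together with the source. Consider $\Delta u+\kappa^2c^{-2}u=f$ in $\R^d$, $d\geq2$, where the smooth speed $c$ is unknown on a compact subset of $D=\{\phi>0\}$. The order $m$ may be any real number, so white noise is included. Suppose that $\psi=c^{m+2}\phi$ is a Morse function on $D$. Then, almost surely, the field on any open set outside the unknown region and on any frequency interval determines $c$, $m$, $\phi$ and $f$ (Theorem \ref{thmA}). Nothing is assumed about the rays of $c$. If $d=2$ or $c$ is nontrapping, it is enough that $\psi$ be nowhere locally constant in $D$. These conditions are imposed on only one of the two models being compared, and the exceptional null set does not depend on either medium. We also recover a Riemannian manifold of unknown topology (Theorem \ref{thmR}), give a result in optimal finite time (Theorem \ref{thmT}), and recover two variable Lam\'e parameters (Theorem \ref{thmE}). In contrast to \cite{LHL}, we use the field and not only its amplitude.

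The high-frequency energy of the record gives the values of $\psi$ along each ray that reaches the receivers, as a function of travel time. This step is a version of the ergodic argument of \cite{LPS}, combined with the standard transport of Wigner measures \cite{GMMP, CdV}. The usual next step would be a lens rigidity theorem such as \cite{SUV}, which requires geometric hypotheses. We use the isotropy of the source instead. Two models with the same data are related by a homogeneous canonical transformation that preserves $\psi$, a function of position alone. Near the covectors ${\rm d}\psi$, such a transformation must come from a local isometry. We continue this isometry along gradient lines and across critical points, using unique continuation to carry the data with it. The iterated Poisson brackets in the argument are familiar from the observability theory of gradient and Hamiltonian control systems \cite{vdS, CSC}. To our knowledge, their use here and the continuation argument are new.

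Section 2 describes the source and the transport of its energy. Section 3 treats acoustic waves, including the Riemannian case. Section 4 treats elastic waves, and Section 5 lists the questions left open.

\section{Preliminaries}

Throughout, $d\geq 2$, all coefficients are smooth, and $M$ is either $\R^d$ or a complete connected $d$-dimensional Riemannian manifold without boundary. We write $\pr:T^*M\to M$ for the projection and
\[
\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b=X_ab
\]
for the Poisson bracket. When two models are compared, the objects of the second carry a prime.

\subsection{Semiclassical operators}

The computations in this subsection and the next take place in a compact set, so we may regard $M$ as closed. The parameter $h$ tends to zero along the sequence $2^{-j}$. For a scalar or matrix symbol $a\in C_0^\infty(T^*M\setminus0)$, let $\Op(a)$ be a quantization of $a(x,h\xi)$ defined by charts and cutoffs. For a family of operators we write $R_h\in\OO^j$ if
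\[
\|R_h\|_{H^r\to H^{s}}\leq C_{r,s}h^{j+r-s}\quad\text{for all } r,s\in\R.
\]
Composition with an operator that is bounded from $H^r$ to $H^{r-s}$ for all $r$ maps $\OO^j$ to $\OO^{j-s}$. The symbols $h^{-s}a(x,h\xi)$ are bounded in $S^s_{1,0}$ for every $s$. Hence the symbol calculus \cite{Zw} gives $\Op(a)\in\OO^0$ and $\Op(a)^*\Op(b)-\Op(a^*b)\in\OO^1$. If $P$ is a classical pseudo-differential operator of order $s$ with principal symbol $p$, then
\begin{equation}\label{calc}
\begin{aligned}
P\Op(a)-h^{-s}\Op(pa),\quad \Op(a)P-h^{-s}\Op(ap)&\in\OO^{1-s},\\
{\rm i}[P,\Op(a)]-h^{1-s}\Op(\{p,a\})&\in\OO^{2-s},
\end{aligned}
\end{equation}
where $a$ is scalar in the second line. Finally,
\begin{equation}\label{trace}
\tr\Op(a)=(2\pi h)^{-d}\int\tr a\,{\rm d}x{\rm d}\xi+O(h^{1-d}),\qquad \tr R_h=O(h^{j-d})
\end{equation}
for $R_h\in\OO^j$. The last bound holds because $(1-h^2\Delta)^{-d}$ has trace norm $O(h^{-d})$.

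\subsection{Generalized Gaussian random functions}

Let $m\in\R$, and let $\phi\in C_0^\infty(M)$ be nonnegative and not identically zero. We call $D=\{\phi>0\}$ the source region.

\begin{definition}
A centered $\R^n$-valued generalized Gaussian random function is microlocally isotropic of order $m$ and strength $\phi$ if its realizations are supported in a fixed compact set and its covariance operator $C$ is a classical pseudo-differential operator with principal symbol $\phi(x)|\xi|^{-m}I_n$.
\end{definition}

This is the model of \cite{LPS, LHL} with no restriction on $m$. We use only the following two properties of its realizations.

\begin{definition}
A compactly supported distribution $f$ is isotropic of order $m$ and strength $\phi$ if $f\in H^s$ for all $s<(m-d)/2$ and
\begin{equation}\label{iso}
\lim_{h\to0}h^{d-m}\langle\Op(a)f,f\rangle=(2\pi)^{-d}\int\tr a(x,\xi)\,\phi(x)|\xi|^{-m}{\rm d}x{\rm d}\xi
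\end{equation}
for all $a\in C_0^\infty(T^*M\setminus0)$. A scalar isotropic $f$ is asymmetric if there is no isometry $\sigma$ between two disjoint nonempty open subsets of $D$ such that $f\circ\sigma=f$.
\end{definition}

The Sobolev condition with $s=(m-d)/2-1/4$ implies that
\begin{equation}\label{negl}
h^{d-m}\langle R_hf,f\rangle=O(h^{1/2})\quad\text{for } R_h\in\OO^1.
\end{equation}

\begin{lemma}\label{gauss}
Almost every realization of a microlocally isotropic Gaussian random function is isotropic, with the same order and strength. If $n=1$, almost every realization is also asymmetric.
\end{lemma}

\begin{proof}
We have $\mathbb E\|f\|_{H^s}^2=\tr((1-\Delta)^sC)<\infty$ for $2s-m<-d$, which gives the Sobolev condition. Put $Y_h(a)=h^{d-m}\langle\Op(a)f,f\rangle$. By \eqref{calc} and \eqref{trace}, its mean $h^{d-m}\tr(\Op(a)C)$ tends to the right-hand side of \eqref{iso}. By Wick's formula,
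\[
\operatorname{Var}Y_h(a)\leq2h^{2d-2m}\tr\big(\Op(a)^*C\Op(a)C\big)=O(h^d),
\]
since the operator under the trace belongs to $\OO^{2m}$. The Borel--Cantelli lemma shows that, almost surely, \eqref{iso} holds for any given countable family of symbols.

Choose real cutoffs $\chi_j\in C_0^\infty(T^*M\setminus 0)$ such that the interiors of the sets $\{\chi_j=1\}$ exhaust $T^*M\setminus0$. Take a countable family that contains each $\chi_j^2$ and is dense among the symbols supported in each $\{\chi_j=1\}$. For such a symbol $a$,
\[
\Op(a)-\Op(\chi_j)^*\Op(a)\Op(\chi_j)\in\OO^1.
\]
Moreover, $h^{d-m}\|\Op(\chi_j)f\|^2=Y_h(\chi_j^2)+o(1)$ is bounded. Thus \eqref{negl} gives $\limsup|Y_h(a)|\leq C_j\|a\|_{C^k}$ for a fixed $k$, and \eqref{iso} extends to all $a$ by density.

Now let $n=1$. Near a point $y$, a local isometry has the form $\sigma_z=\exp_{y_1}\circ L\circ\exp_y^{-1}$, where $z=(y_1,L)$ and $L:T_yM\to T_{y_1}M$ is orthogonal. The parameter $z$ ranges over a manifold of dimension $N=d(d+1)/2$. It suffices to fix a small ball $B\Subset D$ about $y$, taken from a countable base. We consider the open set of those $z$ for which $\sigma_z$ embeds $\overline B$ into $D\setminus\overline B$. If $\sigma_z$ is an isometry preserving $f$, then
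\[
Y(z,\chi):=\langle f,\chi-\chi\circ\sigma_z^{-1}\rangle=0\quad\text{for all }\chi\in C_0^\infty(B).
\]
Since $C$ is nonnegative and elliptic on $D$, the test functions of variance zero supported in a given compact subset of $D$ form a finite-dimensional space. The map $\chi\mapsto\chi-\chi\circ\sigma_z^{-1}$ is injective. Hence for each $z_0$ there are real test functions $\chi^{(1)},\dots,\chi^{(N+1)}$ such that the Gaussian vector $(Y(z,\chi^{(i)}))_i$ is nondegenerate for $z$ near $z_0$. A $C^1$ random map from an open subset of $\R^N$ to $\R^{N+1}$, whose values have uniformly bounded densities, almost surely has no zero (Bulinskaya's lemma \cite[Proposition 6.11]{AW}). Countably many such neighborhoods cover the parameter set.
\end{proof}

From here on the arguments are deterministic. By Lemma \ref{gauss}, they apply to almost every realization.

\subsection{Transport of energy}

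Let $w$ solve
\begin{equation}\label{wave}
\partial_t^2w+Aw=0,\qquad w(0)=0,\qquad\partial_tw(0)=v.
\end{equation}
This solution is odd in $t$. We consider three nonnegative self-adjoint operators $A$. To each we attach one or two \emph{modes} $(g,q,\psi)$, which consist of a metric, a projection, and an effective strength. On $\R^d$ the coefficients are constant outside a ball, and isotropy refers to the Euclidean metric.
\begin{enumerate}
\item In the acoustic case, $A=-c^2\Delta$ on $L^2(\R^d,c^{-2}{\rm d}x)$ with $c>0$, and $v=-c^2f$. The mode is $(c^{-2}{\rm d}x^2,1,c^{m+2}\phi)$.
\item In the Riemannian case, $A=-\Delta_g$ on $L^2(M)$ and $v=-f$. The mode is $(g,1,\phi)$.
\item In the elastic case, $A=-\Delta^*$ on $L^2(\R^d)^d$, where $\Delta^*$ is given by \eqref{navier}, and $v=-\bm f$. There are two speeds $c_{\rm p}>c_{\rm s}>0$. The modes are $(c_\alpha^{-2}{\rm d}x^2,q_\alpha,c_\alpha^m\phi)$ for $\alpha={\rm p},{\rm s}$, where $q_{\rm p}=\xi\xi^\top/|\xi|^2$ and $q_{\rm s}=I_d-q_{\rm p}$.
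\end{enumerate}
In each case the principal symbol of $A$ is the sum of $|\xi|_g^2q$ over the modes. If $f$ is isotropic, then in the inner product just specified $v$ satisfies \eqref{negl}, and it satisfies \eqref{iso} with $\psi|\xi|_g^{-m}$ in place of $\phi|\xi|^{-m}$. Identifying vectors and covectors by $g$, we define the \emph{radiance} of a mode by
\[
E(x,\xi)=\psi(\exp_x\xi).
\]

\begin{lemma}\label{rad}
Let $f$ be isotropic of order $m$. For every mode, every $t\in\R$, and every scalar $a\in C_0^\infty(T^*M\setminus0)$,
\begin{multline}\label{limit}
\lim_{h\to0}h^{d-m}\big\|\Op(aq)\partial_tw(t)+{\rm i}h^{-1}\Op(|\xi|_gaq)w(t)\big\|^2\\
=\frac{\tr q}{(2\pi)^d}\int|a|^2E\Big(x,\frac{t\xi}{|\xi|_g}\Big)|\xi|_g^{-m}{\rm d}x{\rm d}\xi.
\end{multline}
Consequently, suppose that two media agree on a nonempty open set $V$, both sources are isotropic, and $w=w'$ on $(0,T)\times V$. If $T=\infty$, then $m=m'$. If $m=m'$, then $E=E'$ for $x\in V$ and $|\xi|_g<T$.
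\end{lemma}

\begin{proof}
By finite speed of propagation we may replace $M$ by a closed manifold containing a sufficiently large compact part of it; for $\R^d$ we use a torus. Then $P=\sqrt A$ is a classical pseudo-differential operator \cite{Se}, and its principal symbol $p$ satisfies $pq=qp=|\xi|_gq$. We have $w=P^{-1}\sin(tP)v$ and $\partial_tw+{\rm i}Pw=e^{{\rm i}tP}v$. By \eqref{calc}, the function under the norm in \eqref{limit} is $\Op(aq)e^{{\rm i}tP}v+R_hv$ with $R_h\in\OO^1$. Let $G^t$ be the Hamiltonian flow of $|\xi|_g$ and put $b_t=|a|^2\circ G^{-t}$. We claim that
\begin{equation}\label{egorov}
e^{-{\rm i}tP}\Op(b_0q)e^{{\rm i}tP}-\Op(b_tq)\in\OO^1.
\end{equation}
Formula \eqref{limit} then follows from \eqref{iso}, \eqref{negl}, and the invariance of $|\xi|_g^{-m}{\rm d}x{\rm d}\xi$ under $G^t$.

To prove \eqref{egorov}, we find an operator $Q$ of order $0$ with principal symbol $q$ such that $[P,Q]$ has order $-1$. In the scalar cases $Q=1$. In the elastic case take any $Q_0$ with principal symbol $q$. After replacing it by $3Q_0^2-2Q_0^3$, we may assume that $Q_0^2-Q_0$ has order $-2$. The symbol $r$ of order $0$ of $[P,Q_0]$ then satisfies $r=rq+qr$, so it is off-diagonal with respect to $q$ and $I_d-q$. Since $c_{\rm p}\neq c_{\rm s}$, the equation $[p,k]=-r$ has a solution $k$ homogeneous of degree $-1$. Adding an operator with principal symbol $k$ to $Q_0$ gives $Q$.

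Differentiating $pq=|\xi|_gq$ and multiplying by $q$ on the left, we obtain $q\{p,b_t\}q=\{|\xi|_g,b_t\}q$. Thus $B(t)=Q\Op(b_t)Q$ satisfies
\[
\partial_tB+{\rm i}[P,B]\equiv\Op\big((\partial_tb_t+\{|\xi|_g,b_t\})q\big)=0\pmod{\OO^1},
\]
locally uniformly in $t$. Integrating the derivative of $e^{{\rm i}tP}B(t)e^{-{\rm i}tP}$ proves \eqref{egorov}.

If $a$ is supported over $V$, we take quantizations with kernels supported in $V\times V$. The norm in \eqref{limit} then depends only on $w$ and the medium in $V$. This gives $E=E'$ when $m=m'$. If $T=\infty$ and, say, $m<m'$, then the formula for $w'$ shows that the limit for $w$ is zero for all such $a$ and all $t>0$. Since $\exp_x$ is onto, this gives $\psi\equiv0$, which is excluded.
\end{proof}

For the time-harmonic problems we make the following assumption.

{\bf Assumption A}: The two media agree outside a compact set $K\subset D$ with connected complement. The measurement domain $U$ is a nonempty open subset of $\R^d\setminus K$, and $I$ is a nonempty open interval of positive frequencies.

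\section{Acoustic waves}

In this section we first pass from the time-harmonic field to \eqref{wave}. We then study what the radiance says about the metric, and finally prove the uniqueness theorems.

\subsection{The direct scattering problem}

Let $c$ be positive and equal to $1$ outside a ball. The radiated field satisfies
\begin{equation}\label{helm}
\Delta u+\kappa^2c^{-2}u=f\quad\text{in }\R^d,\qquad
\lim_{r\to\infty}r^{\frac{d-1}{2}}(\partial_ru-{\rm i}\kappa u)=0,\quad r=|x|.
\end{equation}
For $\Im\kappa>0$ put
\begin{equation}\label{laplace}
u(\cdot,\kappa)=(A-\kappa^2)^{-1}v=\int_0^\infty e^{{\rm i}\kappa t}w(t)\,{\rm d}t.
\end{equation}
By the limiting absorption principle \cite{Ei, Le}, this holomorphic function extends continuously to real $\kappa\neq0$, and its boundary value is the unique solution of \eqref{helm}. By elliptic regularity and duality, the statement holds in $\mathcal D'(\R^d)$ for every compactly supported distribution $f$.

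\begin{lemma}\label{direct}
{\rm(i)} If $u=u'$ on $U\times I$, then $w=w'$ on $\R\times U$.

{\rm(ii)} In the acoustic and Riemannian cases, let $V$ be open and connected, and let the distribution $z$ solve $\partial_t^2z+Az=0$ on $\R\times V$. If $z=0$ on $\R\times V_0$ for some nonempty open set $V_0\subset V$, then $z=0$.
\end{lemma}

\begin{proof}
Pair $u-u'$ with a test function supported in $U$. The result is holomorphic in the upper half-plane and has boundary value zero on $I$, so it vanishes by Schwarz reflection. Uniqueness for the Laplace transform and oddness in $t$ give (i). In (ii), convolution in $t$ and ellipticity of $A$ reduce the claim to smooth $z$. It then follows from Tataru's theorem \cite{Ta}, which gives unique continuation across noncharacteristic hypersurfaces for wave operators with time-independent coefficients. We apply it to cylinders over small spheres.
\end{proof}

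\subsection{Rigidity of the radiance}

Let $g$ be a complete metric, $\psi\in C_0^\infty(M)$, and $D=\{\psi>0\}$. Gradients are taken with respect to $g$. Define
\[
\psi_1=\psi,\qquad\psi_{j+1}=\langle\nabla\psi,\nabla\psi_j\rangle_g,
\]
and let $\mathcal A$ be the real linear span of these functions. For $a=\sum\beta_j\psi_j$ we write $a'=\sum\beta_j\psi_j'$.

{\bf Assumption B}: At least one of the following conditions holds.
\begin{enumerate}
\item[(B1)] Every critical point of $\psi$ in $D$ is nondegenerate.
\item[(B2)] ${\rm d}\psi_1\wedge\dots\wedge{\rm d}\psi_{d-1}\neq0$ on a dense subset of $D$.
\item[(B3)] $M=\R^d$, every nonconstant geodesic tends to infinity, and ${\rm d}\psi\neq0$ on a dense subset of $D$.
\end{enumerate}

For $d=2$, condition (B2) says that $\psi$ is nowhere locally constant in $D$. For $d=3$, it also excludes open sets on which the gradient lines of $\psi$ are geodesics, since $\nabla\psi_2=2\nabla_{\nabla\psi}\nabla\psi$. The next lemma shows that (B1) and (B2) exclude no medium.

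\begin{lemma}\label{generic}
Let $M=\R^d$, and let $g$ and $\psi$ be arbitrary. For almost every polynomial $\beta$ of degree at most $d-1$, the function $e^\beta\psi$ satisfies {\rm(B1)} and {\rm(B2)}.
\end{lemma}

\begin{proof}
Sard's theorem, applied to the Euclidean gradient of $\log\psi+\beta$ as the linear part of $\beta$ varies, gives (B1). Fix $y\in D$. For $j\geq2$,
\[
{\rm d}\psi_j=2\nabla^j\psi(\,\cdot\,,\nabla\psi,\dots,\nabla\psi)+\text{terms with derivatives of $\psi$ of order less than } j.
\]
Hence, once a nonzero gradient at $y$ is chosen, the covectors ${\rm d}\psi_2(y),\dots,{\rm d}\psi_{d-1}(y)$ can be prescribed in turn through the higher derivatives. Every $(d-1)$-jet at $y$ with positive value is the jet of some $e^\beta\psi$. So the wedge product at $y$ is a nonzero real-analytic function of $\beta$, and its zero set is null. Letting $y$ run through a countable dense set gives (B2).
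\end{proof}

Let $\Phi^t$ be the Hamiltonian flow of $H=\frac12|\xi|_g^2$, so that $\pr\Phi^t(x,\xi)=\exp_x(t\xi)$. Let $\mathcal R=\xi\cdot\partial_\xi$ be the radial vector field. We regard functions $a,b$ on $M$ as functions on $T^*M$. Then
\begin{equation}\label{bracket}
\{\{H,b\},a\}=\langle\nabla a,\nabla b\rangle_g,\qquad
{\rm d}\Phi^t(\mathcal R)=\mathcal R+tX_H.
\end{equation}
The second identity is the derivative of $\Phi^t(x,s\xi)=s\Phi^{st}(x,\xi)$ at $s=1$.

Now consider two triples $(M,g,\psi)$ and $(M',g',\psi')$ of the same dimension. A \emph{matching} is a smooth map $\Theta$ from an open set $W\subset T^*M$ to $T^*M'$ which preserves the symplectic form and the radial vector field, and which satisfies $H'\circ\Theta=H$ and $\psi'\circ\Theta=\psi$. We write $F(y,\eta)=\pr\Theta(y,\eta)$.

Equal radiances produce a matching. Let $\Psi:V\to M'$ be a local isometry with cotangent lift $\Psi_*$, and suppose that $E=E'\circ\Psi_*$ on an open set $Z\subset T^*V$. By \eqref{bracket},
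\[
\Theta_\Psi=(\Phi')^1\circ\Psi_*\circ\Phi^{-1}
\]
is a matching on $\Phi^1(Z)$. Since $\Psi$ maps geodesics to geodesics, this matching satisfies
\begin{equation}\label{inside}
F(y,\eta)=\Psi(y)\quad\text{if }\pr\Phi^{-s}(y,\eta)\in V\text{ for all }0\leq s\leq1.
\end{equation}

\begin{lemma}\label{match}
Let $\Theta$ be a matching on $W$ and let $a\in\mathcal A$.
\begin{enumerate}
\item[(i)] We have $\eta\cdot\partial_\eta F=0$, ${\rm d}a(y)\cdot\partial_\eta F=0$, and ${\rm d}F(X_{\{H,a\}})=(\nabla a')\circ F$.
\item[(ii)] If $\partial_\eta F=0$ near a point, then near that point $F(y,\eta)=\hat\Psi(y)$, where $\hat\Psi$ is a local isometry and $\psi'\circ\hat\Psi=\psi$.
\item[(iii)] If $(y,\eta)\in W$ and $\eta\neq0$ is a multiple of ${\rm d}a(y)$, then $\partial_\eta F=0$ near $(y,\eta)$.
\item[(iv)] We have $\partial_\eta F=0$ on $W\cap T^*D$ if {\rm(B2)} holds. The same is true if $W\supset T^*D\setminus0$ and ${\rm d}\psi\neq0$ on a dense subset of $D$.
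\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Theta$ preserves Poisson brackets, \eqref{bracket} and induction give $\psi_j'\circ\Theta=\psi_j$, and hence $a'\circ\Theta=a$. Thus $\Theta$ carries $\mathcal R$, $X_a$ and $X_{\{H,a\}}$ to their primed counterparts. The fields $\mathcal R$ and $X_a=-{\rm d}a\cdot\partial_\eta$ are vertical. The Hamiltonian field of $\{H,a\}=\eta(\nabla a)$ projects to $\nabla a$. These are the three identities.

(ii) Locally $F=\hat\Psi\circ\pr$ for a smooth map $\hat\Psi$. For $\alpha,\beta\in C^\infty(M')$, formula \eqref{bracket} gives
\[
\langle{\rm d}\alpha,{\rm d}\beta\rangle_{g'}\circ\hat\Psi=\langle{\rm d}(\alpha\circ\hat\Psi),{\rm d}(\beta\circ\hat\Psi)\rangle_g.
\]
The dimensions are equal, so $\hat\Psi$ is a local isometry.

(iii) On each nearby fiber write $\eta=s\,{\rm d}a+\zeta$ with $\zeta\perp{\rm d}a$. Consider a neighborhood of the given point of the form $|s-s_0|<\delta$, $|\zeta|<\delta$. By (i), $\partial_sF=0$, and therefore $\zeta\cdot\partial_\zeta F=0$. So $F$ is constant along rays in $\zeta$. By continuity at $\zeta=0$, it is independent of $\zeta$.

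(iv) Under (B2), the covectors $\eta,{\rm d}\psi_1(y),\dots,{\rm d}\psi_{d-1}(y)$ form a basis for a dense set of $(y,\eta)\in T^*D$. The claim follows from (i) and continuity. In the second case, fix $y\in D$ with ${\rm d}\psi(y)\neq0$. By (i), $F(y,\cdot)$ is constant on each half-plane $\{s\,{\rm d}\psi(y)+\tau\zeta:s\in\R,\ \tau>0\}$ with $0\neq\zeta\perp{\rm d}\psi(y)$. Each half-plane has ${\rm d}\psi(y)$ in its closure, and their union is dense. So $F(y,\cdot)$ is constant. Such points $y$ are dense in $D$.
\end{proof}

We will use the fact that a smooth conformal map of a connected open subset of $\R^d$ is real-analytic. This is Liouville's theorem for $d\geq3$, and it follows from the Cauchy--Riemann equations for $d=2$. In particular, such a map is the identity if it is the identity on a nonempty open subset.

\begin{lemma}\label{conf}
Let $g=c^{-2}{\rm d}x^2$ and $g'=(c')^{-2}{\rm d}x^2$, where $c$ and $c'$ equal the same constant outside a ball. Suppose that $K_0=\supp(c-c')\subset D$.
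\begin{enumerate}
\item[(i)] Assume {\rm(B2)}, and let $x_0\notin K_0$ and $0<T\leq\infty$. If $E=E'$ for $x$ near $x_0$ and $|\xi|_g<T$, then $K_0$ contains no point at distance less than $T$ from $x_0$.
\item[(ii)] Assume {\rm(B3)}. If $E=E'$ for all $x$ outside a ball and all $\xi$, then $K_0=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), choose a ball $B\supset K_0$ outside which the speeds are constant and $E=E'$, and choose $x_0\notin\overline B$. In either case, suppose that the conclusion fails. Let $\gamma:[0,1]\to\R^d$ be a shortest $g$-geodesic from $x_0$ to $K_0$, and let $(y,\eta)$ be its final covector. Then $\Theta=(\Phi')^1\circ\Phi^{-1}$ is a matching near $(y,\eta)$. We claim that $\partial_\eta F=0$ near this point.

In case (i) this is Lemma \ref{match}(iv). In case (ii), every nonconstant backward geodesic stays outside $\overline B$ after some time $t_0$, which can be chosen locally uniformly. The map $\Theta_\infty=(\Phi')^t\circ\Phi^{-t}$ is independent of $t\geq t_0$. By \eqref{bracket} and the equality $E=E'$, it is a matching on all of $T^*\R^d\setminus0$. The backward extension of $\gamma$ from $x_0$ misses the convex set $\overline B$. Hence $\Theta=\Theta_\infty$ near $(y,\eta)$, and Lemma \ref{match}(iv) applies again.

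By Lemma \ref{match}(ii), $F=\hat\Psi\circ\pr$ for a local isometry $\hat\Psi$ on a ball about $y$. Geodesics that avoid $K_0$ are common to both metrics. So $\hat\Psi$ is the identity near $\gamma(s)$ for $s<1$ close to $1$. Being conformal, it is the identity on the whole ball. Therefore $c=c'$ near $y$, which contradicts $y\in K_0$.
\end{proof}

\subsection{Continuation along gradient flows}

Under (B1), the rays that reach $U$ need not pass through the covectors in Lemma \ref{match}(iii). We overcome this by enlarging the observation set as the medium is recovered. Fix two models with isotropic sources of the same order.

In the Riemannian case, a map $\Psi:V\to M'$ on an open set $V\subset M$ is called \emph{admissible} if it is a local isometry and $w=w'\circ\Psi$ on $\R\times V$. In the acoustic case we require in addition that $\Psi$ be the identity, so that $c=c'$ on $V$. Admissibility is a local property, and we have the following two facts.
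\begin{enumerate}
\item[(P1)] If $\Psi$ is admissible, then $E=E'\circ\Psi_*$ on $T^*V$. In particular, $\psi=\psi'\circ\Psi$, and $\Psi$ carries $\nabla a$ to $\nabla a'$ for all $a\in\mathcal A$.
\item[(P2)] A local isometry on a connected open set is admissible if it is admissible on a nonempty open subset.
\end{enumerate}
The first is Lemma \ref{rad}. The second is Lemma \ref{direct}(ii), preceded in the acoustic case by the analyticity of conformal maps. Recall also that two local isometries on a connected open set coincide if they agree on a nonempty open subset.

\begin{lemma}\label{step}
Let $\Psi$ be admissible on $V$. Let $\gamma:[0,1]\to M$ be a geodesic with $\gamma([0,1))\subset V$ and with final covector $(y,\eta)$. Suppose that $F=\pr\Theta_\Psi$ satisfies $\partial_\eta F=0$ near $(y,\eta)$. Then there is an admissible map $\hat\Psi$ on a neighborhood of $y$ which agrees with $\Psi$ near $\gamma(s)$ for all $s<1$ close to $1$.
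\end{lemma}

\begin{proof}
Take $\hat\Psi$ from Lemma \ref{match}(ii), on a ball about $y$. As $s\to1$, the final covector of the geodesic $\tau\mapsto\gamma(s\tau)$ tends to $(y,\eta)$, and \eqref{inside} holds near it. Thus $\hat\Psi=\Psi$ near $\gamma(s)$. Now apply (P2).
\end{proof}

\begin{lemma}\label{flow}
Let $a\in\mathcal A$, and let $S_t$ and $S_t'$ be the flows of $\nabla a$ and $\nabla a'$. If $\Psi$ is admissible on $V$, then $\Psi_t=S_t'\circ\Psi\circ S_{-t}$ is admissible on $S_t(V)$ for every $t\in\R$.
\end{lemma}

\begin{proof}
Both flows are complete, because $a$ and $a'$ have compact support. Replacing $a$ by $-a$ if necessary, we assume $t>0$. Fix $y_1\in V$. If $\nabla a(y_1)=0$, then $\Psi_t=\Psi$ near $y_1$ by (P1).

Otherwise, take a small disc $\Sigma=\{|z|<\delta\}$, with center $y_1$, in the level set of $a$. We may assume that $S_s(\Sigma)\subset V$ for $|s|<\delta$. Since $a$ increases strictly along these orbits, $(s,z)\mapsto S_s(z)$ defines coordinates on an open tube $\Omega=\{s>-\delta,\ |z|<\delta\}$. On $\Omega$ define
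\[
\tilde\Psi(s,z)=S_s'(\Psi(z)).
\]
By (P1), $\tilde\Psi=\Psi$ for $|s|<\delta$, and $\tilde\Psi=\Psi_t$ near $(t,0)$. Let $N$ be the set of points of $\Omega$ that have no neighborhood on which $\tilde\Psi$ is admissible. It is closed in $\Omega$ and contained in $\{s\geq\delta\}$. We must show that $(t,0)\notin N$.

Suppose that $(t,0)\in N$, and put $\ell=s+t|z|^2/\delta^2$. The set $N\cap\{\ell\leq t\}$ is compact and nonempty. So $\ell$ attains its minimum over $N$ at some point $y$, and $\tilde\Psi$ is admissible on $O=\{\ell<\ell(y)\}$. Let $\gamma$ be the geodesic with $\gamma(1)=y$ and $\dot\gamma(1)=\varepsilon\nabla a(y)$. Since ${\rm d}\ell(\nabla a)=1$, we have $\gamma([0,1))\subset O$ for small $\varepsilon>0$. Its final covector is $\varepsilon\,{\rm d}a(y)$.

Lemmas \ref{match}(iii) and \ref{step} now give an admissible map $\hat\Psi$ on a small box about $y$ in the coordinates $(\ell,z)$. It agrees with $\tilde\Psi$ on the half of the box that lies in $O$, because this half is connected. Both maps carry $\nabla a$ to $\nabla a'$, so they agree on the whole box. This contradicts $y\in N$.
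\end{proof}

\begin{lemma}\label{morse}
Assume {\rm(B1)}. Every $y\in D$ has an open neighborhood $V_y$ such that each admissible germ at a point of $V_y$ extends to an admissible map on $V_y$.
\end{lemma}

\begin{proof}
First consider a critical point $y_0\in D$, with invertible Hessian $L$. In normal coordinates at $y_0$, induction gives
\[
\nabla\psi_j(y)=2^{j-1}L^jy+O(|y|^2).
\]
By the Cayley--Hamilton theorem, the identity is a linear combination of $L,\dots,L^d$. Hence there is $a\in\mathcal A$ with $\nabla a(y)=y+O(|y|^2)$. By Sternberg's theorem \cite{St}, a smooth vector field whose linear part at a zero is the identity equals $y\cdot\partial_y$ in suitable smooth coordinates. We use such coordinates on a ball $V_0$ about $y_0=0$, and show that $V_{y_0}=V_0$ has the required property.

It suffices to extend a map $\Psi$ that is admissible on a small ball $B\subset V_0$ with $0\notin\overline B$. The flow lines are rays, and each meets $B$ in an interval. So (P1) and Lemma \ref{flow} extend $\Psi$ to an admissible map on the truncated cone $\Gamma=\bigcup_{0<s\leq1}sB$.

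Let $\gamma$ be a geodesic with $\gamma(1)=0$ such that $-\dot\gamma(1)$ is a small positive multiple of the center of $B$. Let $(0,\eta_0)$ be its final covector. For $(y,\eta)$ near $(0,\eta_0)$, the curve $\pr\Phi^{-s}(y,\eta)$, $0\leq s\leq1$, is short, and its velocity lies in the open convex cone generated by $B$. Hence $\gamma([0,1))\subset\Gamma$, and the curve stays in $\Gamma$ whenever $y\in\Gamma$. Thus $F=\pr\Theta_\Psi$ is smooth near $(0,\eta_0)$, and by \eqref{inside} it satisfies
\[
F(y,\eta)=\Psi(y)\quad\text{for }y\in\Gamma.
\]
Let $y\to0$ in $\Gamma$. We find that $y_0'=F(0,\eta)$ and $J=\partial_yF(0,\eta)$ do not depend on $\eta$, and that $J$ is a linear isometry.

In our coordinates $X_{\{H,a\}}=y\cdot\partial_y-\eta\cdot\partial_\eta$. Lemma \ref{match}(i) therefore gives
\begin{equation}\label{euler}
y\cdot\partial_yF=(\nabla a')\circ F.
\end{equation}
Evaluating and differentiating \eqref{euler} at $y=0$, we see that $\nabla a'$ vanishes at $y_0'$ and that its linear part there is the identity. In Sternberg coordinates for $\nabla a'$, equation \eqref{euler} reads $y\cdot\partial_yF=F$. Thus $F(sy,\eta)=sF(y,\eta)$ for $0<s\leq1$, and letting $s\to0$ gives $F(y,\eta)=Jy$. In particular, $\partial_\eta F=0$ near $(0,\eta_0)$.

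Lemma \ref{step} gives an admissible map on a small ball about $0$. Lemma \ref{flow}, with $t$ large, extends it to $V_0$. The extension agrees with $\Psi$ on an open subset of the connected set $\Gamma$, and hence on $B$.

Finally, let $y\in D$ be arbitrary, and let $S_t$ be the flow of $\nabla\psi$. The forward orbit of $y$ stays in the compact set $\{\psi\geq\psi(y)\}\subset D$, so it accumulates at a critical point $y_0\in D$. Choose $t$ with $S_t(y)\in V_{y_0}$ and put $V_y=S_{-t}(V_{y_0})$. Given an admissible germ in $V_y$, we move it to $V_{y_0}$ by Lemma \ref{flow}, extend it there, and move it back.
\end{proof}

\subsection{The inverse problem}

We can now prove the main result. By Lemma \ref{gauss}, it applies to almost every realization of every microlocally isotropic Gaussian source, and the null set is independent of the medium.

\begin{theorem}\label{thmA}
Let $d\geq2$, and let $c,c'\in C^\infty(\R^d)$ be positive and equal to $1$ outside a ball. Let $f,f'$ be isotropic, of orders $m,m'$ and strengths $\phi,\phi'$. Suppose that Assumption A holds and that $(c^{-2}{\rm d}x^2,c^{m+2}\phi)$ satisfies Assumption B. If the solutions of \eqref{helm} satisfy $u=u'$ on $U\times I$, then
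\[
c=c',\qquad m=m',\qquad\phi=\phi',\qquad f=f'.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{direct}, $w=w'$ on $\R\times(\R^d\setminus K)$. By Lemma \ref{rad}, $m=m'$ and $E=E'$ over $\R^d\setminus K$. Under (B2) or (B3), Lemma \ref{conf} gives $c=c'$.

Assume (B1), and suppose that $K_0=\supp(c-c')$ is nonempty. Let $V$ be the component of $\R^d\setminus K_0$ that contains $U$. The identity is admissible on $V$ by (P2). Choose $y\in\partial V\subset K_0\subset D$. Since $V_y$ meets $V$, Lemma \ref{morse} gives an admissible map on $V_y$. Thus $c=c'$ on $V_y$, which contradicts $y\in K_0$.

Now $c=c'$ and $\exp_x$ is onto, so $E=E'$ implies $\psi=\psi'$ and $\phi=\phi'$. Lemma \ref{direct}(ii) with $V=\R^d$ gives $w=w'$, and hence $f=f'$.
\end{proof}

For anisotropic media we use the time-domain data. The manifold itself may be unknown.

\begin{theorem}\label{thmR}
Let $(M,g)$ and $(M',g')$ be complete connected Riemannian manifolds which share a connected open set $V$ on which $g=g'$. Let $f,f'$ be isotropic and asymmetric. Suppose that $D$ is connected and meets $V$, and that $\phi$ is a Morse function on $D$. If $w=w'$ on $(0,\infty)\times U$ for a nonempty open set $U\subset V$, then $m=m'$, and there is an isometry $\Psi$ of $D$ onto a component of $D'$ such that
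\[
\Psi={\rm id}\ \text{ on }V\cap D,\qquad\phi=\phi'\circ\Psi,\qquad f=f'\circ\Psi\ \text{ on } D.
\]
In particular, if $M$ is closed and $\phi>0$, then $\Psi$ is an isometry of $M$ onto $M'$.
\end{theorem}

\begin{proof}
Lemma \ref{rad} gives $m=m'$, and the identity is admissible on $V$ by (P2). The set of points of $D$ that carry an admissible germ is open and nonempty. It is closed in $D$ by Lemma \ref{morse}, so it equals $D$. By (P1), these germs take values in $D'$.

If $\Psi_1$ and $\Psi_2$ are admissible germs at the same point, then the local isometry $\Psi_2\circ\Psi_1^{-1}$ preserves $f'$. It moves no point, since $f'$ is asymmetric. Hence the germs define a single admissible map $\Psi:D\to D'$. In the same way, $\Psi$ is injective because $f$ is asymmetric.

The image of $\Psi$ is open and connected. If $\Psi(y_j)\to y'\in D'$, then $\phi(y_j)\to\phi'(y')>0$, so a subsequence of $(y_j)$ converges in $D$. Thus the image is closed in $D'$. If $D=M$ is compact, the image is also closed in $M'$, and so equals $M'$.
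\end{proof}

Under (B2), a finite observation time suffices, and the medium between the source and the receivers may be unknown as well.

\begin{theorem}\label{thmT}
In the acoustic or Riemannian case, let the two media agree on an open set $U$. Let the sources be isotropic of the same order, and assume {\rm(B2)}. Suppose that $w=w'$ on $(0,T)\times U$. If $x\in U$, $|\xi|_g<T$ and $\exp_x\xi\in D$, then there is an isometry $\Psi$ from a neighborhood of $\exp_x\xi$ onto a neighborhood of $\exp_x'\xi$ with $\psi=\psi'\circ\Psi$. In the acoustic case, if moreover $\supp(c-c')\subset D$, then $c=c'$ and $\phi=\phi'$ on $\{y:\dist_g(y,U)<T\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{rad}, $E=E'$ for $x\in U$ and $|\xi|_g<T$. The first claim is Lemma \ref{match}(iv) and (ii), applied to $\Theta_{\rm id}$. In the second, Lemma \ref{conf}(i) gives $c=c'$ on the stated set. The geodesics of length less than $T$ from $U$ then coincide, and $E=E'$ gives $\phi=\phi'$ there.
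\end{proof}

The time is optimal, since the medium at distance greater than $T$ from $U$ does not affect the data. The argument is also constructive. Compute $E$ from \eqref{limit}, and put $E_1=E$ and $E_{j+1}=\{\{H,E_j\},E\}$ on $T^*U$. By \eqref{bracket}, $E_j=\psi_j\circ\exp$. Wherever $\psi_1,\dots,\psi_d$ are coordinates, the inverse metric in these coordinates is given by
\[
g^{ij}(E_1,\dots,E_d)=\{\{H,E_i\},E_j\}.
\]

\section{Elastic waves}

In this section $d=2$ or $3$. As in \cite{LHL}, the density equals $1$, but the Lam\'e parameters are now variable and unknown. We apply the results of Section 3.2 to the compressional and shear modes separately.

\subsection{The direct scattering problem}

Let $\lambda$ and $\mu$ be smooth and constant outside a ball, with $\mu>0$ and $d\lambda+2\mu>0$. The displacement satisfies
\begin{equation}\label{navier}
\Delta^*\bm u+\omega^2\bm u=\bm f,\qquad
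\Delta^*\bm u=\nabla(\lambda\nabla\cdot\bm u)+\nabla\cdot\big(\mu(\nabla\bm u+\nabla\bm u^\top)\big),
\end{equation}
together with the Kupradze--Sommerfeld radiation condition. The operator $A=-\Delta^*$ is nonnegative, and the wave speeds are $c_{\rm p}=(\lambda+2\mu)^{1/2}>c_{\rm s}=\mu^{1/2}$. The limiting absorption principle \cite{Le} again identifies $\bm u(\cdot,\omega)$ with the continuous boundary value of \eqref{laplace} at real $\omega\neq0$. We also use unique continuation for the Lam\'e system \cite{AM, LNUW}: a solution of $\Delta^*\bm z+\omega^2\bm z=0$ on a connected open set is zero if it vanishes on a nonempty open subset.

\begin{lemma}\label{directE}
Let two elastic media agree on a connected open set $V\supset U$. If $\bm u=\bm u'$ on $U\times I$, then $w=w'$ on $\R\times V$.
\end{lemma}

\begin{proof}
As in Lemma \ref{direct}(i), $w=w'$ on $\R\times U$. Paired with a test function in $x$, the wave $w$ is odd in $t$ and grows at most linearly. For $\omega\neq0$, its Fourier transform in $t$ is $\bm u(\cdot,\omega)-\bm u(\cdot,-\omega)$, which solves the homogeneous equation. By unique continuation, the transform of $w-w'$ on $V$ is supported at $\omega=0$. Hence $w-w'=t\bm z(x)$ on $\R\times V$, where $\Delta^*\bm z=0$ in $V$ and $\bm z=0$ in $U$. Unique continuation gives $\bm z=0$.
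\end{proof}

\subsection{The inverse problem}

We impose the following condition on the first model.

{\bf Assumption C}: For each $\alpha\in\{{\rm p},{\rm s}\}$, the pair $(c_\alpha^{-2}{\rm d}x^2,c_\alpha^m\phi)$ satisfies (B2) or (B3).

For $d=2$, or for nontrapping speeds, this only asks that $c_{\rm p}^m\phi$ and $c_{\rm s}^m\phi$ be nowhere locally constant in $D$. For arbitrary $\lambda$, $\mu$ and $\phi$, it holds for almost every strength $e^\beta\phi$ in Lemma \ref{generic}. The random sources of \cite{LHL}, whose components are uncorrelated and have a common principal symbol, are almost surely isotropic by Lemma \ref{gauss}.

\begin{theorem}\label{thmE}
Let $\bm f,\bm f'$ be isotropic, and suppose that Assumptions A and C hold. If the solutions of \eqref{navier} satisfy $\bm u=\bm u'$ on $U\times I$, then
\[
\lambda=\lambda',\qquad\mu=\mu',\qquad m=m',\qquad\phi=\phi',\qquad\bm f=\bm f'.
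\]
\end{theorem}

\begin{proof}
Lemma \ref{directE} gives $w=w'$ on $\R\times(\R^d\setminus K)$. By Lemma \ref{rad}, $m=m'$, and the radiances of each mode agree over $\R^d\setminus K$. Lemma \ref{conf}, applied to each mode, gives $c_{\rm p}=c_{\rm p}'$ and $c_{\rm s}=c_{\rm s}'$. Hence the Lam\'e parameters agree. Either radiance then gives $\phi=\phi'$, and Lemma \ref{directE} with $V=\R^d$ gives $\bm f=\bm f'$.
\end{proof}

\section{Conclusion}

We have shown that one realization of a microlocally isotropic source determines both the source and the medium in which it is active, under explicit generic conditions on the strength and with no condition on the rays. The mechanism is that an isotropic source sends the same value of $\psi$ along every ray through a point, which allows the observer to identify the rays that meet.

Several questions remain open. The method does not recover the medium where the source vanishes, nor does it treat open sets on which $\psi$ is constant. It compares isotropic sources with one another and says nothing about a competing source with no such structure. For elastic waves we have not proved the analogue of the case (B1), and we have not recovered a variable density. It would also be useful to know the rate at which band-limited data recover the speed, and whether amplitudes alone are sufficient.

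\end{document}
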